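# The twistor spaces of Type II Joyce metrics, from a 3×3 matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Honda found the equations of the anticanonical model of the twistor space of a Type II Joyce metric on $4\mathbb{CP}^2$, and recovered the twistor space from this model by explicit birational operations. We give a short proof of both results. The equations say that a $3\times3$ matrix has rank one, and this matrix can be written down directly on the twistor space. The birational operations are then three modifications of a single fan.

## 1. Statement

### 1.1 Setting

Throughout, $j\in\mathbb Z/12$. Put
$$v_1,\dots,v_6=(1,0),\ (1,1),\ (0,1),\ (-1,2),\ (-1,1),\ (-2,1),\qquad v_{j+6}=-v_j .$$
Then
$$v_{j-1}+v_{j+1}=v_j\quad(j\text{ even}),\qquad v_{j-1}+v_{j+1}=3v_j\quad(j\text{ odd}).\tag{1}$$

Let $Z$ be the twistor space of the Joyce metric [J] on $4\mathbb{CP}^2$ with isotropy data $v_1,\dots,v_6$ ("Type II") and conformal invariant $\lambda_1<\dots<\lambda_6$. It carries an action of $G=(\mathbb C^*)^2$ and a real structure $\sigma$ without fixed points. The bundle $F=-\frac12K_Z$ has degree $2$ on twistor lines. The Penrose transform gives $H^1(Z,\mathcal O)\cong H^1(4\mathbb{CP}^2,\mathbb C)=0$ [Hi, ES].

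Like Honda, we start from Fujiki's description of $|F|$ [F], which is summarized in [H1, Prop. 2.1] and [H4, §2].

* **(F1)** $|F|$ is a pencil $\{S_\mu\}_{\mu\in\Lambda}$ of $G$-invariant surfaces, where $\Lambda=\mathbb P^1$. Its base locus is a cycle of rational curves $C=\sum_j C_j$. There is a coordinate $\lambda$ on $\Lambda$, with $\lambda\circ\sigma=\bar\lambda$, for which the singular members lie over $\lambda_1,\dots,\lambda_6$.
* **(F2)** Every smooth member is a toric surface with boundary $C$, and $C_j$ corresponds to the ray $v_j$.
* **(F3)** $S_{\lambda_i}=D_i+D_{i+6}$, where $\sigma D_j=D_{j+6}$. Each $D_j$ is a smooth toric surface whose boundary consists of $C_j,\dots,C_{j+5}$ and the twistor line $D_j\cap D_{j+6}$.

In particular, the $G$-fixed points of $Z$ are the twelve corners $p_j=C_{j-1}\cap C_j$.

On a smooth member $S$, any other member cuts out an anticanonical divisor containing $C$, hence equal to $C$. Therefore
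$$D_j|_S=C_j+\dots+C_{j+5},\tag{2}$$
and the pencil generates the ideal of $C$. So the blow-up of $Z$ along $C$ is
$$\tilde Z=\{(z,\mu)\in Z\times\Lambda : z\in S_\mu\}.$$

### 1.2 The model

Let $\mathcal P\to\Lambda$ be the bundle of lines in $\mathcal O\oplus\mathcal O(2)^{\oplus6}$, with fibre coordinates $[x_0:x_1:\dots:x_6]$. The map
$$[x_0:\lambda x_0:\lambda^2x_0:x_1:\dots:x_6]:\ \mathcal P\longrightarrow\mathbb P^8$$
is birational onto its image. For $r=1,2,3$, regard $P_r=(\lambda-\lambda_r)(\lambda-\lambda_{r+3})$ as a section of $\mathcal O(2)$. Define $X\subset\mathcal P$ by the $2\times2$ minors of
$$M=\begin{pmatrix}-P_1x_0&x_3&x_6\\ x_4&P_2x_0&x_1\\ x_5&x_2&-P_3x_0\end{pmatrix}.$$
Written out, these are exactly Honda's nine equations:
$$\begin{aligned}
x_1x_2&=-P_2P_3x_0^2,& x_3x_5&=-P_1x_0x_2,& x_4x_6&=-P_1x_0x_1,\\
x_3x_4&=-P_1P_2x_0^2,& x_5x_1&=-P_3x_0x_4,& x_2x_6&=-P_3x_0x_3,\\
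x_5x_6&=P_1P_3x_0^2,& x_1x_3&=P_2x_0x_6,& x_2x_4&=P_2x_0x_5.
\end{aligned}$$
Give $X$ the real structure $(\lambda,x_0,M)\mapsto(\bar\lambda,\bar x_0,\bar M^{T})$.

**Theorem 1.** *We have $h^0(-K_Z)=9$. In a suitable basis, the anticanonical map $Z\dashrightarrow\mathbb P^8$ lifts to a map $\Phi_1:Z\dashrightarrow\mathcal P$ which is bimeromorphic onto $X$ and commutes with the real structures.*

The geometry of $X$ can be read off from the matrix. At most one $P_r$ vanishes at any point of $\Lambda$, so $M$ is never diagonal on $X$. Hence the six charts $M_{rs}\ne0$, $r\neq s$, cover $X$.

In such a chart, normalize $M_{rs}=1$ and let $q$ be the third index. The equations become $M_{ab}=M_{as}M_{rb}$ for $a\ne r$, $b\ne s$. Three of them eliminate $M_{qr},M_{sq},M_{sr}$. The fourth presents the chart as the hypersurface
$$M_{qs}M_{rq}=\pm P_q(\lambda)\,x_0\tag{3}$$
in the variables $M_{qs},M_{rq},x_0,\lambda$. This has three consequences.

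* $X$ is reduced and normal, and $X^\circ=\{x_0P_1P_2P_3\neq0\}$ is dense. A point of $X^\circ$ is determined by $\lambda$ and the two ratios of the rows of $M$, which are arbitrary in $(\mathbb C^*)^2$. So $X$ is irreducible.
* Let $l_m$ ($1\le m\le6$) be the section on which only $x_m$ is nonzero. The singularities of $X$ are twelve nodes, two on each $l_m$ and two over each $\lambda_i$.
* The fibre over a zero of $P_q$ consists of a *row component*, where row $q$ vanishes, and a *column component*, where column $q$ vanishes. A small resolution of a node is specified by saying which of their strict transforms contains the exceptional curve.

Honda's construction is as follows.

**Step 1.** Take small resolutions of the nodes. At a node on $l_m$ over $\lambda_i$, put the exceptional curve in the row component if $i+m$ is even, and in the column component if $i+m$ is odd.

**Step 2.** Blow up the strict transforms of the six sections $l_m$.

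**Step 3.** Each reducible fibre now contains exactly two $(-1,-1)$-curves, as we verify below. Contract these twelve curves to nodes, and call the result $\hat Z$.

Honda prescribes Step 1 by figures. The remark at the end shows that the parity rule is the only possible choice.

**Theorem 2.** *The map $\Phi_1$ induces an isomorphism $\tilde Z\cong\hat Z$ over $\Lambda$, which commutes with the real structures.*

## 2. Previous work, and what is new

Both theorems are due to Honda [H1, Theorems 2.5 and 3.1]; see also [H2]. His $X_1,\bar C_i,S_i^+,S_i^-$ are our $X,C_{i+6},D_i,D_{i+6}$.

His proof of Theorem 1 computes the ideal of the bi-anticanonical image of a smooth member, and extends sections to $Z$ by Riemann–Roch and Hitchin's vanishing theorem. It then studies the linear systems induced on the $D_j$, and locates the zeros of the coefficients by a case analysis of degenerate fibres and isotropy groups. His proof of Theorem 2 compares the fibres, constructs an auxiliary real rational curve, and appeals to the proof of Fujiki's reconstruction theorem [F, Theorem 8.1].

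Honda later shortened the derivation of projective models by multiplying sections whose divisors are sums of the $D_j$ ([H3], [H4], [H5, §2.2]). The treatment in [H5] gives details only for the other non-LeBrun action, Type I, and leaves the coefficients undetermined. These papers give bimeromorphic models, and I know of no second proof of Theorem 2.

What is new here is the proof, which rests on two observations.

1. Three linearly equivalent divisors of degree two factor the anticanonical map through $\mathbb P^2\times\mathbb P^2\times\Lambda$. This produces the sections and all nine equations, with their coefficients, at once. It replaces the ideal computation, the extension argument and the analysis of degenerate fibres.
2. The same functions give monomial local coordinates on both $\tilde Z$ and $\hat Z$. So the natural map is itself the isomorphism, and no reconstruction theorem or auxiliary curve is needed.

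Detecting linear equivalence on a smooth member (the lemma in §3) is taken from the proof of [H3, Prop. 2.5]. The description of the sextic del Pezzo surface as a linear section of $\mathbb P^2\times\mathbb P^2$ is classical. Describing degenerating toric varieties by a fan of one higher dimension goes back to [KKMS]. We use textbook toric geometry [CLS] freely.

## 3. Proof of Theorem 1

Let $S=S_\infty$, and regard $\lambda$ as a meromorphic function on $Z$.

**Lemma.** *If $D=\sum n_jD_j$ with $\sum n_j=0$, and $D|_S$ is principal, then $D$ is principal.*

*Proof.* By (F3), each $D_j$ has degree one on the fibres of the twistor projection $\pi$. So $D$ has degree zero on them, and $c_1(D)=\pi^*\beta$ in real cohomology by Leray–Hirsch. The map $\pi|_S$ has degree $\pm2$, so it is injective on real cohomology, and $\beta=0$. Finally, $H^2(Z,\mathbb Z)$ is torsion-free because $Z$ is simply connected, and $H^1(Z,\mathcal O)=0$. ∎

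**Three divisors.** Put
$$A_1=D_1+D_4,\qquad A_2=D_5+D_8,\qquad A_3=D_9+D_{12}.$$
Then $\operatorname{div}P_r(\lambda)=A_r+\sigma A_r-2S$. By (2), their restrictions to any smooth member have the following multiplicities along $C_j$:
$$\begin{array}{c|cccccccccccc}
j&1&2&3&4&5&6&7&8&9&10&11&12\\\hline
A_1&1&1&1&2&2&2&1&1&1&0&0&0\\
A_2&1&0&0&0&1&1&1&2&2&2&1&1\\
A_3&2&2&1&1&1&0&0&0&1&1&1&2
\end{array}$$
The pair $(A_3-A_1,\ A_1-A_2)$ thus has multiplicity $v_j$ along $C_j$. In other words, it restricts to the divisors of the two basic characters. By the lemma, there are meromorphic functions $f,g$ on $Z$ with
$$\operatorname{div}f=A_3-A_1,\qquad \operatorname{div}g=A_1-A_2.\tag{4}$$
They identify the open orbit of every smooth member with $(\mathbb C^*)^2$. Since their divisors are invariant, they are eigenfunctions of $G$, and their weights are independent.

**The matrix.** Write $h^*=\overline{h\circ\sigma}$. Put $(a_1,a_2,a_3)=(1,g^{-1},f)$, so that $\operatorname{div}a_r=A_r-A_1$, and define
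$$m_{rs}=-P_1(\lambda)\,a_ra_s^*.$$
This matrix has rank one and satisfies
$$m_{rs}^*=m_{sr},\qquad \operatorname{div}m_{rs}=A_r+\sigma A_s-2S.$$
Hence $m_{rr}=c_rP_r(\lambda)$ with $c_r\in\mathbb R^*$ and $c_1=-1$. Rescaling $f$ and $g$, we may assume $c_r=\pm1$.

**The signs.** For real $\mu\notin\{\lambda_1,\dots,\lambda_6\}$, the involution $\sigma$ acts on the open orbit of $S_\mu$ by
$$a_r\longmapsto \frac{c_rP_r(\mu)}{c_1P_1(\mu)}\cdot\frac1{\bar a_r}\qquad(r=2,3).$$
It has no fixed point, so the three numbers $c_rP_r(\mu)$ never all have the same sign. On the intervals $(\lambda_6,\infty)$, $(\lambda_5,\lambda_6)$, $(\lambda_4,\lambda_5)$, the signs of $(P_1,P_2,P_3)$ are $(+,+,+)$, $(+,+,-)$, $(+,-,-)$. This excludes three of the four possibilities and leaves $(c_1,c_2,c_3)=(-1,1,-1)$.

Therefore $x_0=1$, $M=(m_{rs})$ defines a map $\Phi_1:Z\dashrightarrow X$ over $\Lambda$ which commutes with the real structures. The ratios of the rows are
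$$f=\text{row }3/\text{row }1,\qquad g=\text{row }1/\text{row }2 .$$
So $\Phi_1$ maps the open orbit of each smooth member bijectively onto the corresponding fibre of $X^\circ$. Hence it is bimeromorphic.

**It is the anticanonical map.** The nine functions $1,\lambda,\lambda^2$ and $m_{rs}$ ($r\ne s$) lie in $H^0(\mathcal O(2S))=H^0(-K_Z)$. They are linearly independent, because the six functions $m_{rs}=c_sP_s\,a_r/a_s$ have distinct nonzero weights.

On the other hand, $h^0(-2K_S)$ is the number of $u\in\mathbb Z^2$ with $|u\cdot v_j|\le2$ for all $j$. By (1), such a $u$ satisfies $|u\cdot v_j|\le1$ for odd $j$. This means $|u_1|,|u_2|,|u_1-u_2|\le1$, which has seven solutions. Restriction to $S$ now gives
$$h^0(-K_Z)\le h^0(F)+h^0(-2K_S)\le 2+7.$$
So the nine functions form a basis, and $\Phi_1$ lifts the anticanonical map. ∎

## 4. Proof of Theorem 2

### 4.1 Reduction to one singular fibre

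It suffices to carry out the construction and prove the isomorphism over each open set $\Lambda\setminus\{\lambda_k:k\ne i\}$. The argument will use neither the signs on the diagonal of $M$ nor the inequalities between the $\lambda_i$. The remaining data are preserved by two relabellings:

* $(C_j,D_j)\mapsto(C_{j+4},D_{j+4})$ permutes $A_1,A_2,A_3$ cyclically, and sends $i$ to $i+4$ modulo $6$.
* $(C_j,D_j)\mapsto(C_{2-j},D_{9-j})$ exchanges $A_1$ and $A_2$, fixes $A_3$, and sends $i$ to $3-i$ modulo $6$.

Both permute the rows and columns of $M$ simultaneously. The $x_m$ with $m$ odd are $M_{12},M_{23},M_{31}$. So the first relabelling preserves the parities of $i$ and $m$, and the second reverses both. Thus both preserve Step 1.

Together they act transitively on the indices $i$. We may therefore work over
$$\Delta=\Lambda\setminus\{\lambda_2,\dots,\lambda_6\}.$$

### 4.2 The fan of $\hat Z$

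The coordinate $t=(\lambda-\lambda_1)/(\lambda-\lambda_4)$ embeds $\Delta$ in $\mathbb C$. Trivialize $\mathcal O(2)$ over $\Delta$ by $(\lambda-\lambda_4)^2$. Then $P_1=t$, while $P_2$ and $P_3$ are units. Multiplying the columns of $M$ by units, we make its diagonal $(tx_0,x_0,x_0)$. This does not change the row ratios $f,g$, so
$$M=x_0\begin{pmatrix}1\\ g^{-1}\\ f\end{pmatrix}\begin{pmatrix}t&g&f^{-1}\end{pmatrix}\quad\text{on }X^\circ .$$
Thus $X|_\Delta$ is the part over $\Delta$ of a toric threefold with torus coordinates $(f,g,t)$.

Regard $v_j$ as $(v_j,0)\in\mathbb Z^3$, and put
$$d=(-1,1,1),\qquad d'=(0,0,1).$$
The coordinates on each chart (3) are $t$ and the three monomials listed below. The cone of the chart is dual to the cone spanned by these four exponents.
$$\begin{array}{c|ccc|l}
\text{chart}&M_{qs}/M_{rs}&M_{rq}/M_{rs}&x_0/M_{rs}&\text{cone}\\\hline
x_1=M_{23}&g&tf&fg&\langle v_1,v_3,d,d'\rangle\\
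x_4=M_{21}&fg&1/(tf)&g/t&\langle v_3,v_5,d\rangle\\
x_5=M_{31}&1/(fg)&g/t&1/(tf)&\langle v_5,v_7,d\rangle\\
x_2=M_{32}&1/f&t/g&1/(fg)&\langle v_7,v_9,d,d'\rangle\\
x_3=M_{12}&f&1/(fg)&1/g&\langle v_9,v_{11},d'\rangle\\
x_6=M_{13}&1/g&fg&f&\langle v_{11},v_1,d'\rangle
\end{array}$$
The ray $d$ is the row component, since $g$ vanishes on it, and $d'$ is the column component. The six sections correspond to the cones $\langle v_{j-1},v_{j+1}\rangle$ with $j$ even.

*Step 1.* The two quadrilateral cones have the relations $v_1+d=v_3+d'$ and $v_7+d'=v_9+d$. The parity rule inserts the diagonals $\langle v_1,d\rangle$ and $\langle v_7,d'\rangle$.

*Step 2.* Blowing up the sections inserts the rays $v_j=v_{j-1}+v_{j+1}$ for even $j$. The maximal cones are now
$$\langle v_{j-1},v_j,d\rangle\ \ (2\le j\le7),\quad \langle v_{j-1},v_j,d'\rangle\ \ (8\le j\le13),\quad \langle v_1,d,d'\rangle,\quad\langle v_7,d,d'\rangle .$$

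*Step 3.* A $(-1,-1)$-curve is rigid, hence $G$-invariant. So one lying over $t=0$ corresponds to a wall containing $d$ or $d'$. Recall that a wall $\langle w,w'\rangle$ whose adjacent rays satisfy $u+u'=\alpha w+\alpha'w'$ has normal bundle $\mathcal O(-\alpha)\oplus\mathcal O(-\alpha')$. The relations are as follows:
$$\begin{array}{ll|ll}
\langle v_7,d\rangle:&v_6+d'=v_7+d&\langle v_1,d'\rangle:&v_{12}+d=v_1+d'\\
\langle v_1,d\rangle:&v_2+d'=2v_1+d&\langle v_7,d'\rangle:&v_8+d=2v_7+d'
\end{array}$$
Every other such wall has the relation (1) or $v_1+v_7=0$, so its normal bundle has a trivial summand. Thus exactly the two walls in the first line are $(-1,-1)$-curves, and Step 3 deletes them.

Consequently $\hat Z|_\Delta$ is the part over $\Delta$ of the toric threefold with maximal cones
$$\tau_j=\begin{cases}\langle v_{j-1},v_j,d\rangle&2\le j\le6,\\ \langle v_{j-1},v_j,d'\rangle&8\le j\le12,\\ \langle v_{j-1},v_j,d,d'\rangle&j=1,7.\end{cases}$$

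### 4.3 The same charts on $\tilde Z$

Let $\phi:\tilde Z\dashrightarrow\hat Z$ be the bimeromorphic map induced by $\Phi_1$. Over $\Delta$ it is given by the functions $(f,g,t)$, so it is $G$-equivariant.

The set where $\phi$ fails to be a local biholomorphism is closed and $G$-invariant. Each fibre of $\tilde Z$ is a union of complete toric surfaces, so this set, if nonempty, contains a fixed point $(p_j,\mu)$. It therefore suffices to examine these points, with $\mu\in\Delta$.

Put $E_j=C_j\times\Lambda$, and write $D_1,D_7$ also for the two components of the fibre $t=0$. Over $\Delta$, all zeros and poles of $f,g,t$ lie on these divisors. By (4) and the table in §3, the orders of $(f,g,t)$ are
$$v_j\ \text{ along }E_j,\qquad d\ \text{ along }D_1,\qquad d'\ \text{ along }D_7.\tag{5}$$
Here the orders along $E_j$ are computed on a general fibre. So the order of any monomial in $f,g,t$ along one of these divisors is the pairing of its exponent with the corresponding vector.

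Choose a smooth member $S_\nu\ne S_\mu$. Let $\xi,\eta,\zeta$ be local equations of $D_j,D_{j+6},S_\nu$ at $p_j$. By (2), $\xi$ and $\eta$ cut out $C_j$ and $C_{j-1}$ on $S_\nu$, so $(\xi,\eta,\zeta)$ are local coordinates on $Z$. After multiplying $\zeta$ by a unit, the pencil is spanned by $\xi\eta$ and $\zeta$. Near $(p_j,\mu)$, therefore,
$$\tilde Z=\{\xi\eta=\theta\zeta\},$$
where $\theta$ is an affine coordinate on $\Lambda\setminus\{\nu\}$ vanishing at the member $D_j+D_{j+6}$.

**Case $\theta(\mu)\neq0$.** Then $\tilde Z$ is smooth at the point. The functions $\xi,\eta,t-t(\mu)$ are local coordinates, and they cut out $E_j$, $E_{j-1}$ and the fibre. Any three functions with these divisors are again local coordinates.

* If $\mu\ne\lambda_1$, then by (5) this applies to $t-t(\mu)$ and the two monomials in $f,g$ dual to the basis $v_{j-1},v_j$.
* If $\mu=\lambda_1$, then $j\neq1,7$. Near the point, the fibre is $D_1$ for $2\le j\le6$ and $D_7$ for $8\le j\le12$. So by (5) it applies to the three monomials dual to the generators of $\tau_j$.

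In both cases these functions are also coordinates on a toric chart of $\hat Z$. So $\phi$ is a local biholomorphism.

**Case $\theta(\mu)=0$.** Then $\mu=\lambda_1$, $j\in\{1,7\}$, and the point is a node. The functions $\xi,\eta,\theta,\zeta$ have divisors
$$E_j+D_j,\qquad E_{j-1}+D_{j+6},\qquad D_1+D_7,\qquad E_{j-1}+E_j .$$
The toric chart of $\tau_j$ is the quadric cone $\xi'\eta'=t\zeta'$, where
$$(\xi',\eta',\zeta')=\begin{cases}\big(fg^2,\ t/g,\ fg\big)&j=1,\\ \big(t/(fg^2),\ g,\ 1/(fg)\big)&j=7.\end{cases}$$
By (5), the functions $\xi',\eta',t,\zeta'$ have the same four divisors near the node of $\tilde Z$. A node is normal, so they are unit multiples of $\xi,\eta,\theta,\zeta$, and they generate the maximal ideal. Thus $\phi$ is holomorphic at the node and embeds its germ in the germ of the quadric cone. Both germs are reduced, irreducible and three-dimensional, so this embedding is an isomorphism.

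### 4.4 Conclusion

By §4.1 and §4.3, $\phi$ is a local biholomorphism everywhere. Since $\tilde Z$ is compact and $\hat Z$ is connected, $\phi$ is a covering map. It is bimeromorphic, so it is an isomorphism.

The real structure of $X$ exchanges row and column components, and it exchanges $l_1\leftrightarrow l_2$, $l_3\leftrightarrow l_4$, $l_5\leftrightarrow l_6$. It therefore preserves Steps 1–3 and induces a real structure on $\hat Z$. By Theorem 1, $\phi$ commutes with the real structures on a dense set, hence everywhere. ∎

**Remark (Step 1 is forced).** Over each $\lambda_i$ there are two choices of small resolutions compatible with the real structure. The model $X$ is symmetric in $\lambda_i$ and $\lambda_{i+3}$ (indices modulo $6$), and the parity rule makes opposite choices at these two points. So the other choice over $\lambda_i$ would put the final nodes at the corners $j\equiv i+3\pmod 6$, whereas on $\tilde Z$ they are at $j\equiv i\pmod 6$.

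Suppose that some system of choices yields a space isomorphic to $\tilde Z$ over $\Lambda$. The isomorphism permutes the twelve negative curves of a general fibre, preserving adjacency and self-intersection. So it acts on the corners by $j\mapsto j+2c$ or $j\mapsto 2c+1-j$. To match the nodes it must preserve every residue modulo $3$, which leaves only $j\mapsto j$ and $j\mapsto j+6$. Hence all the choices follow the parity rule.

## References

[CLS] D. Cox, J. Little, H. Schenck, *Toric Varieties*, Grad. Stud. Math. 124, AMS, 2011.

[ES] M. Eastwood, M. Singer, *The Fröhlicher spectral sequence on a twistor space*, J. Differential Geom. 38 (1993), 653–669.

[F] A. Fujiki, *Compact self-dual manifolds with torus actions*, J. Differential Geom. 55 (2000), 229–324.

[Hi] N. Hitchin, *Linear field equations on self-dual spaces*, Proc. Roy. Soc. London Ser. A 370 (1980), 173–191.

[H1] N. Honda, *On a construction of the twistor spaces of Joyce metrics, II*, arXiv:math/0604306.

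[H2] N. Honda, *On a construction of the twistor spaces of Joyce metrics*, J. Algebraic Geom. 17 (2008), 709–750.

[H3] N. Honda, *A new series of compact minitwistor spaces and Moishezon twistor spaces over them*, arXiv:0805.0042.

[H4] N. Honda, *Projective models of the twistor spaces of Joyce metrics*, arXiv:0805.0046.

[H5] N. Honda, *Classification of Moishezon twistor spaces on $4\mathbb{CP}^2$*, arXiv:1108.1443.

[J] D. Joyce, *Explicit construction of self-dual 4-manifolds*, Duke Math. J. 77 (1995), 519–552.

[KKMS] G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, *Toroidal Embeddings I*, Lecture Notes in Math. 339, Springer, 1973.
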